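\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremN}{Theorem}
\renewcommand{\thetheoremN}{\Alph{theoremN}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb C}
\newcommand\bP{\mathbb P}
\newcommand\bZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cI{\mathcal I}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cQ{\mathcal Q}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
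\newcommand\fC{\mathfrak C}
\newcommand\fF{\mathfrak F}
\newcommand\fM{\mathfrak M}
\newcommand\fT{\mathfrak T}
\newcommand\hL{\widehat L}
\newcommand\tL{\widetilde L}
\newcommand\tY{\widetilde Y}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\title{Log symplectic compactifications of Feigin--Odesskii leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cF$ be a stable bundle of rank $r$ and degree $n>r$ on an elliptic curve $E$. The extensions of $\cF$ by $\cO$ with a given middle term $\cE$ form a symplectic leaf $L(\cE)$ of the Feigin--Odesskii Poisson structure on $\bP^{n-1}$. Chirvasitu proved that $L(\cE)$ is the complement of an anticanonical divisor in a smooth projective variety when $\cE$ is a sum of two line bundles of distinct degrees.

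We show that, in every rank, a leaf has such a compactification if and only if it is closed in its Harder--Narasimhan stratum. This holds for all direct sums of stable bundles. The divisor can then be chosen with simple normal crossings, and the symplectic form becomes log symplectic. For a leaf of dimension $2g$ our divisor has exactly $g$ components, which meet in a copy of $E^g$.

We also decide which of the rank-2 leaves above are affine, extending the classification known when the smaller summand has degree 2.
\end{abstract}

\noindent{\em Key words: elliptic curve; Poisson structure; symplectic leaf; anticanonical divisor; log symplectic; Harder--Narasimhan filtration; elementary modification; affine variety}

\medskip
\noindent MSC 2020: 14H60; 14H52; 53D17; 14J42; 14D23

\tableofcontents

\section*{Introduction}

This paper continues the study of compactified symplectic leaves begun by Chirvasitu in \cite{ch}.

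Fix a complex elliptic curve $E$ and a stable bundle $\cF$ on it, of rank $r$ and degree $n$, with $1\le r<n$ and $n\ge 3$. Write $\cL:=\det\cF$. Feigin and Odesskii \cite{fo} and Polishchuk \cite{pol} put a Poisson structure on the space of lines
\[
\bP:=\bP\Ext^1(\cF,\cO)\cong\bP^{n-1}.
\]
Its symplectic leaves are the non-empty loci
\[
L(\cE):=\{\text{classes of non-split extensions }0\to\cO\to\cE\to\cF\to0\}
\]
with fixed middle term. This is proved in \cite{cks} for $r=1$ and in \cite[Theorem A]{ch2} in general. The {\it Harder--Narasimhan stratum} of $L(\cE)$ is the set of points of $\bP$ whose middle term has the same Harder--Narasimhan polygon as $\cE$.

The setting of \cite{ch} is $r=1$ and
\begin{equation}\label{eq:split}
\cE=\cN\oplus\cN',\qquad 2\le d:=\deg\cN<d':=\deg\cN'.
\end{equation}
There $L(\cE)$ is embedded in a $\bP^{d-1}$-bundle $\tL(\cE)$ over $\bP^{d-1}$. The main result, \cite[Theorem A]{ch}, is that the complement $\tY$ is an anticanonical divisor. That divisor is non-normal unless $d=2$.

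One would like to know which leaves, for arbitrary $\cF$ and $\cE$, are anticanonical complements, and whether the boundary can be made to have normal crossings. We answer both questions. By a {\it log symplectic pair} we mean
\begin{itemize}
\item a smooth connected projective variety $X$ with a simple normal crossing divisor $Y$,
\item together with a closed form $\omega\in H^0(\Omega^2_X(\log Y))$ that is everywhere non-degenerate on $T_X(-\log Y)$.
\end{itemize}
The inverse of $\omega$ is then a Poisson structure on $X$ whose Pfaffian has divisor $Y$. In particular $Y$ is anticanonical. Theorems \ref{th:compl} and \ref{th:crit} combine to give the following.

\begin{theoremN}\label{th:A}
Let $L=L(\cE)\subset\bP$ be any symplectic leaf.
\begin{enumerate}[(1)]
\item There is a log symplectic pair $(\hL,Y)$ such that $L$, with its symplectic form, is a dense open subset of $\hL\setminus Y$, and the inclusion $L\subset\bP$ extends to a morphism $\hL\to\bP$.
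\item The following are equivalent:
\begin{itemize}
\item $L=\hL\setminus Y$;
\item $L$ is the complement of an effective anticanonical divisor in some smooth projective variety;
\item $L$ is closed in its Harder--Narasimhan stratum.
\end{itemize}
\item These conditions hold whenever $\cE$ is a direct sum of stable bundles.
\end{enumerate}
\end{theoremN}

The combinatorics of the boundary depends only on the dimension of the leaf (Theorem \ref{th:strata}).

\begin{theoremN}\label{th:B}
If $\dim L=2g$, then $Y$ has exactly $g$ irreducible components. Any $j$ of them meet in a smooth connected variety, which maps onto $E^j$ with unirational general fiber. The intersection of all $g$ is isomorphic to $E^g$.
\end{theoremN}

The compactification in \cite{ch} was motivated in part by the question of when a leaf is affine. For $d=2$, \cite[Theorem B]{ch} shows that this happens exactly when $\cN'$ is not a tensor power of $\cN$, and exactly when $\tY$ is ample. Theorem \ref{th:affine} treats all remaining $d$.

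\begin{theoremN}\label{th:C}
Let $\cE$ be as in \eqref{eq:split}, with $d\ge3$. Then $L(\cE)$ is affine if and only if either
\begin{itemize}
\item $d'=d+1$, or
\item $(d,d')=(3,6)$ and $\cN'^{\otimes2}\not\cong\cN^{\otimes4}$.
\end{itemize}
The divisor $\tY$ is ample in the first case and in no other.
\end{theoremN}

Section \ref{se:versal} concerns families of sheaves on $E$. It shows that Langton's semistable reduction \cite{langton}, performed over a versal base as Bertram did in rank 2 \cite{bertram}, uses only smooth blowups and preserves a formula for the log canonical class. Section \ref{se:compl} applies this to a space of filtered extensions and proves Theorems \ref{th:A} and \ref{th:B}. Section \ref{se:affine} proves Theorem \ref{th:C}, and Section \ref{se:lit} compares the results with earlier work.

\section{Versal families and elementary modifications}\label{se:versal}

The {\it type} of a coherent sheaf $A$ on $E$ is $(\rk A,\deg A)$. Its {\it slopes} are those of its Harder--Narasimhan factors, torsion having slope $+\infty$. Riemann--Roch and Serre duality read
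\[
\chi(A,B)=\rk A\deg B-\deg A\rk B,\qquad \Ext^1(A,B)\cong\Hom(B,A)^*.
\]
In particular, Harder--Narasimhan filtrations split.

Call a morphism of algebraic stacks {\it linear} if it is a composition of open immersions and projections of vector bundle stacks $[V_1/V_0]$, ordinary vector bundles included. Linear morphisms are smooth and stable under base change. Call a stack {\it unirational} if it is irreducible and some rational variety maps to it with dense image. A non-empty stack that is linear over a unirational one is unirational.

We use the following standard facts.
\begin{enumerate}[(a)]
\item The stack $\fC_\alpha$ of sheaves of type $\alpha\ne0$ is smooth and irreducible \cite[Appendix]{hoff}. The determinant map from $\fC_\alpha$ to the Picard variety of the appropriate degree is smooth, with unirational fibers.

Indeed, translations and twists permute the fibers transitively. So the map is smooth, and vector bundles (in rank zero, structure sheaves of reduced divisors) are dense in every fiber. Any bounded family of rank-$s$ bundles with determinant $\Lambda$ is swept out by $\Ext^1(\Lambda\otimes H^{s-1},(H^{-1})^{\oplus(s-1)})$ for $H$ sufficiently ample. In rank zero one uses the linear system $|\Lambda|$.

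\item Let $\fF$ be the stack of sheaves with an increasing filtration whose graded pieces $C_1,\dots,C_m$ have types $\alpha_1,\dots,\alpha_m$. Passing to graded pieces is a linear morphism $\fF\to\prod\fC_{\alpha_i}$ \cite[\S3]{ghs}. Forgetting the filtration is a projective morphism, a relative flag Quot scheme. Its relative tangent complex is filtered by the complexes $R\Hom(C_i,C_j)$, $i<j$.
\end{enumerate}

For $X$ smooth, with projection $\pi:X\times E\to X$, put
\[
\delta(\cA,\cB):=c_1\big(R\pi_*R\mathcal Hom(\cA,\cB)\big)\in\Pic X,\qquad\delta(\cA):=\delta(\cA,\cA).
\]
This is a bilinear form on $K_0(X\times E)$. It is symmetric by relative Serre duality, since dualizing and shifting each change the sign of $c_1$.

\begin{definition}
Given non-zero types $\alpha_1,\dots,\alpha_m$, let $\fM\subset\prod\fC_{\alpha_i}$ be the smooth stack of tuples whose determinants have product $\cL$ in $\Pic E$. A {\it system} $(X,D,\cC_\bullet)$ consists of
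\begin{itemize}
\item a smooth projective scheme $X$;
\item a normal crossing divisor $D=\sum D_a$, with each $D_a$ smooth but possibly disconnected;
\item $X$-flat sheaves $\cC_1,\dots,\cC_m$ on $X\times E$ defining a morphism $X\to\fM$.
\end{itemize}
It is {\it versal} if all intersections $D_I:=\bigcap_{a\in I}D_a$, including $D_\emptyset=X$, are smooth over $\fM$. It is {\it balanced} if
\[
2(K_X+D)=\sum_i\delta(\cC_i)\quad\text{in }\Pic X.
\]
\end{definition}

The basic example comes from the universal extension on $\bP\times E$:
\[
0\to\cO_\bP(1)\boxtimes\cO\to\cU\to\cO_\bP\boxtimes\cF\to0.
\]

\begin{lemma}\label{le:start}
The morphism $\bP\to\fM$ defined by $\cU$ is linear, and $(\bP,\emptyset,\cU)$ is versal and balanced. Each leaf $L(\cE)$ is unirational of dimension $n-\dim\End\cE$.
\end{lemma}
\begin{proof}
Since $\cF$ is simple and $\Hom(\cF,\cO)=0$, an extension $U$ of $\cF$ by $\cO$ is non-split exactly when $\Hom(\cF,U)=0$. Over the open substack of $\fM$ formed by the bundles $U$ with $\Hom(\cF,U)=0$, the spaces $\Hom(U,\cF)$ form a vector bundle of rank $\chi(U,\cF)=n$. The kernel of an epimorphism $U\to\cF$ is trivial, because $\det U\cong\cL$. So the open substack of epimorphisms is $\bP$. This proves linearity, and the claim about leaves follows by base change. Finally,
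\[
\delta(\cU)=2\,\delta(\cO_\bP(1)\boxtimes\cO,\ \cO_\bP\boxtimes\cF)=2c_1\big(\cO_\bP(-1)^{\oplus n}\big)=2K_\bP.\qedhere
\]
\end{proof}

Two operations produce new systems from old ones. The first is the choice of a filtration.

\begin{lemma}\label{le:flag}
Let $(X,D,\cC_\bullet)$ be versal, and let $f:Z\to X$ be the scheme of filtrations of one of the $\cC_i$ with graded pieces of prescribed non-zero types. Pull the system back to $Z$ and replace $\cC_i$ by the universal graded pieces $\cA_j$. The result is a versal system, and it is balanced if the original one is.
\end{lemma}
\begin{proof}
Let $\fF\to\fM$ be the corresponding stack of filtrations. Then $f^{-1}(D_I)=D_I\times_\fM\fF$ is smooth over $\fF$, of the same relative dimension as $D_I\to\fM$. Hence it is smooth of codimension $|I|$ in $Z$. As $\fF$ is smooth over the stack of graded pieces, we obtain a versal system. The description of the relative tangent complex and the bilinearity of $\delta$ give
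\[
K_Z=f^*K_X-\sum_{j<j'}\delta(\cA_j,\cA_{j'}),\qquad
f^*\delta(\cC_i)=\sum_j\delta(\cA_j)+2\sum_{j<j'}\delta(\cA_j,\cA_{j'}).
\]
The last claim follows.
\end{proof}

The second operation is semistable reduction. For a sheaf $C$ of positive rank, put $\mu:=\deg C/\rk C$. Let $C^+\subset C$ be the step of the Harder--Narasimhan filtration collecting the slopes $>\mu$, and let $C^-:=C/C^+$. Then $C$ is semistable if and only if $C^+=0$, and
\begin{equation}\label{eq:van}
\Hom(C^+,C^-)=0=\Ext^1(C^-,C^+).
\end{equation}
We measure instability by the additive function
\[
\theta(A):=(\chi(C,A),\,-\rk A)\in\bZ^2,
\]
with $\bZ^2$ ordered lexicographically. The value $\theta(A)$ determines the type of $A$.

\begin{lemma}\label{le:theta}
\begin{enumerate}[(1)]
\item Every subsheaf $A\subset C$ other than $C^+$ has $\theta(A)<\theta(C^+)$.
\item If $0\to C^-\to C'\to C^+\to0$ does not split, then $\theta(C'^+)<\theta(C^+)$.
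\end{enumerate}
\end{lemma}
\begin{proof}
The function $\theta$ is positive on non-zero quotients of $C^+$ and negative on non-zero subsheaves of $C^-$. A subsheaf $A$ of $C$ or of $C'$ induces subsheaves $A_\pm\subset C^\pm$ with $\theta(A)=\theta(A_+)+\theta(A_-)$. Thus $\theta(A)\le\theta(C^+)$, with equality only if $A_+=C^+$ and $A_-=0$. In $C$ this means $A=C^+$. In $C'$ it means that $A$ splits the extension.
\end{proof}

\begin{definition}
A {\it reduction chain} for $C$ is a sequence $C=C^{(0)},\dots,C^{(l)}$ ending in a semistable bundle, together with classes $[\xi_j]\in\bP\Ext^1(A_j,B_j)$ of extensions
\[
0\to B_j\to C^{(j)}\to A_j\to0,\qquad A_j:=(C^{(j-1)})^+,\quad B_j:=(C^{(j-1)})^-,\quad 1\le j\le l.
\]
By Lemma \ref{le:theta}, the values $\theta(A_j)$ strictly decrease.
\end{definition}

\begin{proposition}\label{pr:langton}
Let $(Z,\emptyset,\cC_\bullet)$ be a versal balanced system of sheaves of positive rank. There is a composition $X\to Z$ of blowups with smooth centers and a versal balanced system $(X,D,\cC'_\bullet)$ of semistable bundles of the same types, with the following properties.
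\begin{enumerate}[(a)]
\item $X\setminus D$ maps isomorphically onto the open set where all $\cC_i$ are semistable, and $\cC'_i=\cC_i$ there.
\item A point $x\in X$ above $z\in Z$ amounts to a reduction chain for each $\cC_{i,z}$, and the $i$-th chain ends in $\cC'_{i,x}$. Families of such data with constant types define morphisms to $X$.
\item The $D_a$ are indexed by distinct pairs $a=(i,\beta)$. A point lies on $D_a$ exactly when some $A_j$ in its $i$-th chain has type $\beta$. The determinant of that $A_j$ defines a morphism $D_a\to\Pic^{\deg\beta}E\cong E$.
\end{enumerate}
\end{proposition}
\begin{proof}
We describe one step, starting from any versal balanced system $(X,D,\cC_\bullet)$. Suppose that $\cC:=\cC_i$ has an unstable member. Among the finitely many types of the sheaves $\cC_x^+$, let $\beta$ be the one with the largest $\theta$.

\medskip\noindent{\bf The center.}
Let $S\to X$ be the scheme of subsheaves of type $\beta$. By Lemma \ref{le:theta}(1), its points are the pairs $(x,\cC_x^+)$ with $\cC_x^+$ of type $\beta$. The map $S\to X$ is therefore proper and injective. It is unramified by \eqref{eq:van}, hence a closed immersion. Lemma \ref{le:flag} shows that $S$ is smooth and transverse to all $D_I$, and that replacing $\cC|_S$ by the pair $(\cC^+,\cC^-)$ gives a versal system on $S$.

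By the description of the relative tangent complex, the Kodaira--Spencer map identifies the normal bundle of $S$ with
\[
N:=\mathcal Ext^1_\pi(\cC^+,\cC^-),\qquad\text{of rank }c:=\chi(\cC_x,\cC_x^+)>0.
\]

\medskip\noindent{\bf The modification.}
Let $b:X'\to X$ be the blowup of $S$, with exceptional divisor $\iota:P=\bP N\hookrightarrow X'$. If $c=1$, then $X'=X$ and $P=S$. Put
\[
D':=b^*D+P,\qquad\cC':=\ker\big(b^*\cC\to\iota_*\cC^-_P\big),
\]
give $P$ the index $(i,\beta)$, and pull back the other sheaves. The divisor $D'$ has normal crossings by transversality. The sheaf $\cC'$ is flat because $\iota_*\cC_P^-$ has Tor-dimension 1 over $X'$. Restriction to $P$ gives
\begin{equation}\label{eq:flip}
0\to\cC^-_P\otimes\cO_P(-P)\to\cC'|_P\to\cC^+_P\to0.
\end{equation}

At a point $(x,[\xi])\in P$ the class of \eqref{eq:flip} is a non-zero multiple of $\xi$. To see this, restrict to an arc with parameter $t$ crossing $P$ transversally at that point, and let $\widetilde C$ be the resulting first-order deformation of $C=\cC_x$. The fiber of $\cC'$ is the preimage of $C^+$ in $\widetilde C$, modulo $tC^+$. Its extension class is thus the image of the Kodaira--Spencer class under $\Ext^1(C,C)\to\Ext^1(C^+,C^-)$. This is the normal component of the velocity of the arc in $X$, which spans the line $[\xi]$.

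\medskip\noindent{\bf The new system is versal.}
It suffices to check the strata $P\cap b^{-1}(D_I)$. Indeed, nothing has changed off $P$, and along $P$ a surjective Kodaira--Spencer map stays surjective on a larger tangent space.

We know that $S\cap D_I$ is smooth over the stack of tuples $(\dots,C^+,C^-,\dots)$. By the first vanishing in \eqref{eq:van}, the stack of extensions of $C^+$ by $C^-$ is the vector bundle with fibers $\Ext^1(C^+,C^-)$. So the total space of $N|_{S\cap D_I}$ is smooth over it. By the second vanishing, the stack of extensions is in turn smooth over $\fM$ via the middle term. Now remove the zero section of $N$. The resulting smooth map to $\fM$ factors locally through $P\cap b^{-1}(D_I)$ by \eqref{eq:flip}, so that stratum is smooth over $\fM$.

\medskip\noindent{\bf The new system is balanced.}
On the one hand, $K_{X'}+D'=b^*(K_X+D)+cP$. On the other, the pushforward from $P$ of a class of rank $s$ has first Chern class $sP$. Adjunction therefore gives
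\[
\delta(b^*\cC,\iota_*\cC_P^-)=\chi(C,C^-)P=-cP,\qquad\delta(\iota_*\cC^-_P)=0.
\]
The second equality holds because $L\iota^*\iota_*\cC_P^-$ has type zero on every fiber. Hence $\delta(\cC')=b^*\delta(\cC)+2cP$, as required.

\medskip\noindent{\bf Conclusion.}
By Lemma \ref{le:theta}(2), the largest value of $\theta(\cC'^+_x)$ is smaller than $\theta(\beta)$. Only finitely many types of rank between $0$ and $\rk\cC_x$ have $0\le\theta\le\theta(\beta)$. After finitely many steps the $i$-th family is thus semistable, and we move on to the next index.

At each step the center represents the subsheaves of type $\beta$, and is replaced by the projective bundle of extensions \eqref{eq:flip}. Properties (a)--(c) follow by induction on the number of steps.
\end{proof}

\section{Leaf completions}\label{se:compl}

Fix a leaf $L=L(\cE)$, of dimension $2g$ and with symplectic form $\omega$.

For a stable bundle $S$, the iterated self-extensions of $S$ form a category equivalent to that of finite-length $\bC[[t]]$-modules. Every bundle on $E$ is a direct sum of such iterated extensions; see \cite{atiyah} and \cite[Chapter 14]{polbook}. Write $\cE=\bigoplus_S\cE_S$ accordingly, and order the $S$ that occur by non-increasing slope. Then
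\begin{equation}\label{eq:order}
\Hom(S,S')=0=\Ext^1(S',S)\quad\text{if $S$ precedes $S'$.}
\end{equation}
Filter $\cE$ by the partial sums of the $\cE_S$, and refine this using the socle series of each $\cE_S$. The graded pieces have the form
\[
G_i=S_i^{\oplus m_i},\qquad S_i\text{ stable},\quad1\le i\le m.
\]
The centralizer of a nilpotent operator has dimension equal to the sum of the squares of the dimensions of its socle layers. Together with \eqref{eq:order}, this gives
\begin{equation}\label{eq:end}
\dim\End\cE=\sum_im_i^2+\sum_{i<j}\chi(G_j,G_i).
\end{equation}

For any bundle $\cE'$, let $\mathrm{Fl}(\cE')$ be the variety of filtrations of $\cE'$ with graded pieces isomorphic to $G_1,\dots,G_m$. By \eqref{eq:order}, such a filtration passes through the partial sums of the $\cE'_S$. So $\mathrm{Fl}(\cE')$ is non-empty for only finitely many $\cE'$. It is then a product of {\it Spaltenstein varieties}: varieties of flags $U_\bullet$ of given dimensions in a finite-length $\bC[[t]]$-module, with $tU_j\subset U_{j-1}$. The variety $\mathrm{Fl}(\cE)$ is a point, since each $U_j$ lies in the corresponding term of the socle series and has the same dimension.

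\begin{definition}\label{def:hat}
Let $Z\to\bP$ be the scheme of filtrations of $\cU$ whose graded pieces have the types of the $G_i$. By Lemmas \ref{le:start} and \ref{le:flag}, these pieces form a versal balanced system. Let $(X,D,\cC'_\bullet)$ be the system that Proposition \ref{pr:langton} produces from it, and set
\[
\hL:=\{x\in X\mid\cC'_{i,x}\cong G_i\text{ for all }i\},\qquad Y:=D\cap\hL,\qquad M:=\hL\setminus Y.
\]
We write $\rho:\hL\to\bP$ for the projection.
\end{definition}

\subsection{Arbitrary leaves: anticanonical boundaries}

We need two results on singular varieties.
\begin{itemize}
\item A Poisson bracket on an integral complex variety extends to its normalization \cite{kaledin}.
\item Let $(T,\Delta)$ be a log canonical pair with $\Delta$ reduced. Consider a differential form defined off a subset of codimension 2, with at most logarithmic poles along $\Delta$. On a log resolution it has at most logarithmic poles, and only along divisors lying over the non-klt locus of $(T,\Delta)$ \cite[Theorem 1.5]{gkkp}.
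\end{itemize}

\begin{theorem}\label{th:compl}
\begin{enumerate}[(a)]
\item $\hL$ is a smooth unirational projective variety, $Y$ is a simple normal crossing anticanonical divisor, and $\rho$ identifies a dense open subset of $M$ with $L$.
\item $\rho(M)$ is the closure of $L$ in its Harder--Narasimhan stratum. We have $M=L$ if and only if $L$ is closed in that stratum, and this holds if $\cE$ is a direct sum of stable bundles.
\item $\omega$ extends to a log symplectic form on $(\hL,Y)$.
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf Smoothness.} A semistable bundle $C$ of the type of $G_i$ is isomorphic to $G_i$ exactly when $\dim\Hom(S_i,C)\ge m_i$. Hence $\hL$ is closed in $X$. It is the preimage of the residual gerbe of $(G_i)_i$ in $\fM$. By versality it is smooth, of codimension $\sum m_i^2-1$, and transverse to all $D_I$. Thus $Y$ has simple normal crossings and $M$ is dense in $\hL$.

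\medskip\noindent{\bf The open part.}
By Proposition \ref{pr:langton}(a), $M$ parametrizes points $\xi\in\bP$ together with an element of $\mathrm{Fl}(\cU_\xi)$. By Lemma \ref{le:start} it is linear over the gerbe above, so it is irreducible and unirational. By \eqref{eq:end},
\[
\dim M=n-1+\sum_{i<j}\chi(G_i,G_j)-\Big(\sum_im_i^2-1\Big)=n-\dim\End\cE=\dim L.
\]
Over any leaf $L(\cE')$ the family $\cU$ is Zariski-locally constant: the sheaf $\pi_*\mathcal Hom(\cE',\cU)$ on that leaf is locally free and commutes with base change, so an isomorphism at one point extends to a neighborhood. Consequently
\begin{equation}\label{eq:fib}
M\cap\rho^{-1}(L(\cE'))\to L(\cE')\quad\text{is Zariski-locally trivial with fiber }\mathrm{Fl}(\cE').
\end{equation}
For $\cE'=\cE$ this embeds $L$ in $M$ as a locally closed subset of full dimension, hence as a dense open subset.

\medskip\noindent{\bf Proof of (b).}
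Points of $M$ map into the Harder--Narasimhan stratum of $L$. At a point of $Y$, some graded piece $C_i$ of the underlying filtration is unstable. The preimage of $C_i^+$ in $\cU_\xi$ then has a type lying strictly above the Harder--Narasimhan polygon of $\cE$. So $\rho(Y)$ misses the stratum.

Since $\rho(\hL)$ is the closure of $L$ in $\bP$, the first claim follows. So does the second, because $\rho^{-1}(L)=L$. If $\cE$ is a sum of stable bundles, the $S_i$ are distinct. Every filtration with graded pieces $G_i$ then splits by \eqref{eq:order}, so $M=L$.

\medskip\noindent{\bf $Y$ is anticanonical.}
On $\hL$ we have $\cC'_i\cong\cV_i\boxtimes S_i$ for vector bundles $\cV_i$. Both $\pi_*\mathcal End(\cC'_i)$ and $R^1\pi_*\mathcal End(\cC'_i)$ are isomorphic to $\mathcal End(\cV_i)$, so $\delta(\cC'_i)$ restricts to zero. The normal bundle of $\hL$ in $X$ is the kernel of the trace map from $\bigoplus R^1\pi_*\mathcal End(\cC'_i)$ onto $\cO_{\hL}$, so its determinant is trivial.

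Since the system is balanced, adjunction gives $2(K_{\hL}+Y)=0$. A smooth projective unirational variety is simply connected \cite{serre}, and so has torsion-free Picard group. This completes (a).

\medskip\noindent{\bf Proof of (c).}
Let $T$ be the normalization of the closure of $L$ in $\bP$. Let $\Delta$ be the pushforward of $Y$ under the birational morphism $\hL\to T$. A top-degree form with divisor $-Y$ on $\hL$ has divisor $-\Delta$ on $T$. Thus $K_T+\Delta$ is trivial and pulls back to $K_{\hL}+Y$. It follows that $(T,\Delta)$ is log canonical, and that its non-klt locus is the image of $Y$.

The closure of a leaf is a Poisson subvariety, so $\Pi:=\omega^{-1}$ is a regular bivector on the smooth locus of $T$. Near a general point of a component of $\Delta$, choose coordinates $t,u_1,\dots,u_{2g-1}$ with $\Delta=\{t=0\}$ and the $u_j$ pulled back from $\bP$. This is possible because $T\to\bP$ is finite. The Hamiltonian flow of $u_j$ preserves $L$, and hence also its complement, so $t$ divides $\{u_j,t\}$.

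Therefore, off a subset of codimension 2, $\Pi$ is a section of $\bigwedge^2T_T(-\log\Delta)$. Its top power is a non-zero section of $\cO(-K_T-\Delta)\cong\cO_T$, so it vanishes nowhere. Hence $\omega$ is a logarithmic form off a subset of codimension 2.

Apply the extension theorem to a log resolution dominating $\hL$. Since $\rho(M)$ and $\rho(Y)$ are disjoint, we obtain $\omega\in H^0(\Omega^2_{\hL}(\log Y))$. Finally, $\omega^g$ is a non-zero section of the trivial bundle $\cO(K_{\hL}+Y)$, so $\omega$ is everywhere non-degenerate.
\end{proof}

\subsection{The boundary strata}

For a set $I$ of indices put $Y_I:=D_I\cap\hL$. It is smooth, and Proposition \ref{pr:langton}(c) gives a determinant morphism $Y_I\to E^I$.

\begin{lemma}\label{le:unirat}
If $Y_I$ is non-empty, then it is irreducible, and $Y_I\to E^I$ is onto with unirational general fiber.
\end{lemma}
\begin{proof}
Let $Y_I^\circ\subset Y_I$ be the dense open set of points lying on no other $D_a$. We parametrize it by building the reduction chains from their last terms. Fix $i$ and let $\mu$ be the slope of $G_i$. Let $\beta_1,\dots,\beta_l$ be the types $\beta$ with $(i,\beta)\in I$, in order of decreasing $\theta$. In a chain with these types ending in $G_i$, we may split
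\[
C^{(j)}\cong A_{j+1}\oplus B_{j+1}\quad(0\le j\le l),\qquad A_{l+1}:=0,\quad B_{l+1}:=G_i.
\]
The surjection $C^{(j)}\to A_j$ then has components $f_j:A_{j+1}\to A_j$ and $u_j:B_{j+1}\to A_j$, and $\ker f_j\subset B_j$.

Accordingly, let $\fT$ be the stack of the following data.
\begin{enumerate}[(1)]
\item For each $i$, a diagram $A_l\to\dots\to A_1$ of sheaves of types $\beta_j$ with all slopes $>\mu$, whose maps $f_j$ have kernels with all slopes $\le\mu$.
\item For each $i$, and successively for $j=l,\dots,1$, a map $u_j:B_{j+1}\to A_j$ such that $(f_j,u_j)$ is onto and its kernel, which we name $B_j$, has all slopes $\le\mu$.
\item A filtered sheaf $U$ whose $i$-th graded piece is identified with the $i$-th sum $A_1\oplus B_1$.
\item A point $\xi\in\bP$ and an isomorphism $\cU_\xi\cong U$.
\end{enumerate}
The extensions arising in (2) do not split, since $A_{j+1}$ and $A_j$ have different types. So Proposition \ref{pr:langton}(b) gives a morphism $\fT\to Y_I^\circ$. It is surjective by the preceding paragraph.

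Steps (2), (3) and (4) are linear morphisms. For (2) this is because $\Ext^1(B_{j+1},A_j)=0$ and the conditions are open. For (3) it is the standard fact on filtered sheaves, and for (4) it is Lemma \ref{le:start}.

For step (1), consider the tilted heart in $D^b(E)$ whose objects have $H^{-1}$ with slopes $\le\mu$ and $H^0$ with slopes $>\mu$. The condition on $f_j$ says that its cone lies in this heart, that is, that $f_j$ is a monomorphism there. Take a Fourier--Mukai autoequivalence $\Phi$ sending the objects $S[1]$, for $S$ stable of slope $\mu$, to skyscraper sheaves. It carries the tilted heart onto the category of coherent sheaves (\cite[Chapter 14]{polbook}, \cite[\S9]{bridgeland}). The diagrams in (1) therefore form an open substack of a stack of filtered sheaves
\[
\Phi A_l\subset\dots\subset\Phi A_1.
\]

Taking graded pieces, we conclude that $\fT$ is linear over a product $\prod_{a\in I}\fC_{\gamma_a}$ with all $\gamma_a\neq0$. Since $\Phi$ acts on $K_0(E)=\bZ\oplus\Pic E$, prescribing the $\det A_j$ amounts to prescribing the determinants of these graded pieces. Hence $\fT$ is irreducible and dominates $E^I$, and its non-empty fibers over $E^I$ are unirational. The same then holds for $Y_I^\circ$. Finally, a general fiber of $Y_I$ is the closure of the corresponding fiber of $Y_I^\circ$.
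\end{proof}

\begin{theorem}\label{th:strata}
Exactly $g$ of the divisors $Y_{\{a\}}$ are non-empty. For every subset $I$ of their indices, $Y_I$ is non-empty and connected, and
\begin{equation}\label{eq:hq}
h^q(Y_I,\cO)=\binom{|I|}{q}\quad\text{for all }q.
\end{equation}
For $|I|=g$ the morphism $Y_I\to E^I$ is an isomorphism.
\end{theorem}
\begin{proof}
A surjection of smooth projective varieties whose general fiber $F$ is connected with $H^{>0}(F,\cO)=0$ induces isomorphisms on $H^*(\cO)$ \cite[Theorem 7.1]{kollar}. So Lemma \ref{le:unirat} gives \eqref{eq:hq} for each non-empty $Y_I$. It also gives $2g-|I|=\dim Y_I\ge|I|$, that is, $|I|\le g$.

Suppose that $Y_I\ne\emptyset$ and $|I|<g$. By adjunction, the divisor $\partial_I:=\sum_{a\notin I}Y_{I\cup\{a\}}$ on $Y_I$ is anticanonical. For $q=0,1$ we have $2g-|I|-q>|I|$, so
\[
H^q(Y_I,\cO(-\partial_I))\cong H^{2g-|I|-q}(Y_I,\cO)^*=0.
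\]
Thus $H^0(\cO_{\partial_I})=\bC$: the divisor $\partial_I$ is non-empty and connected.

We claim that whenever $Y_I\ne\emptyset$, there is exactly one $J\supset I$ with $|J|=g$ and $Y_J\ne\emptyset$. Use descending induction on $|I|$, the case $|I|=g$ being trivial. By the inductive hypothesis, each component of $\partial_I$ determines one such $J$, and two components that meet determine the same one. The claim follows because $\partial_I$ is non-empty and connected. Taking $I=\emptyset$, we obtain a single set $J$, which contains every $a$ with $Y_{\{a\}}\neq\emptyset$.

Lastly, $Y_J\to E^J$ is a birational morphism between smooth projective varieties with trivial canonical bundles. It is therefore \'etale, and so an isomorphism.
\end{proof}

\subsection{Non-closed leaves: an obstruction}

It remains to show that when $L\ne M$ no other compactification can do better. We first record what any anticanonical compactification must look like.

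\begin{proposition}\label{pr:any}
Suppose $L=T\setminus\Delta$, with $T$ a smooth projective variety and $\Delta$ an effective anticanonical divisor.
\begin{enumerate}[(1)]
\item $\Delta$ is reduced, $(T,\Delta)$ is log canonical, and $\omega^{-1}$ extends to a Poisson structure on $T$ with Pfaffian divisor $\Delta$.
\item Let $p:R\to T$ be a log resolution that is an isomorphism over $L$, and let $\partial:=R\setminus L$. Then $H^*(R,\cO(-\partial))$ is one-dimensional.
\end{enumerate}
\end{proposition}
\begin{proof}
The form $\omega$ is logarithmic on $(\hL,Y)$. Hence it is logarithmic on every normal crossing compactification of the open subset $L\subset M$ \cite[\S3.2]{deligne}, and in particular on $(R,\partial)$. So $\operatorname{div}_T(\omega^g)\ge-\Delta_{\rm red}\ge-\Delta$. The two ends are linearly equivalent, so both inequalities are equalities. As $\omega^g$ has at most simple poles on $R$, the pair is log canonical. At general points of $\Delta$ the form $\omega$ is logarithmic and non-degenerate, so $\omega^{-1}$ is regular in codimension 1 and hence everywhere. This proves (1).

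The divisor $\operatorname{div}_R(\omega^g)+\partial$ is effective and $p$-exceptional, so $p_*\cO(K_R+\partial)\cong\cO_T$. Since $\partial=\lceil\varepsilon p^*\Delta\rceil$ for small $\varepsilon>0$, the higher direct images vanish by the relative Kawamata--Viehweg theorem \cite[Corollary 2.68]{km}. As $T$ is unirational, $H^*(R,\cO(K_R+\partial))\cong H^*(T,\cO)=\bC$. Serre duality gives (2).
\end{proof}

\begin{theorem}\label{th:crit}
A leaf is the complement of an effective anticanonical divisor in a smooth projective variety if and only if it is closed in its Harder--Narasimhan stratum.
\end{theorem}
\begin{proof}
Sufficiency is contained in Theorem \ref{th:compl}. For necessity, we use the specialization
\[
e(T):=\sum_{i,q}(-1)^ih^{0,q}\big(H^i_c(T)\big)\,v^q\in\bZ[v]
\]
of the Hodge--Deligne polynomial of a variety $T$. It is additive over stratifications and multiplicative on Zariski-locally trivial fibrations. For $T$ smooth and projective it equals $\sum_q h^q(\cO_T)(-v)^q$. By Theorem \ref{th:strata},
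\[
e(M)=\sum_{j=0}^g(-1)^j\binom gj(1-v)^j=v^g.
\]

Spaltenstein varieties are projective and have affine pavings \cite{bo}. So $e$ takes on each non-empty $\mathrm{Fl}(\cE')$ a positive integer value, namely its number of connected components. Now \eqref{eq:fib} gives
\begin{equation}\label{eq:rec}
e(L)=v^g-\sum_{L'}c_{L'}\,e(L'),\qquad c_{L'}\in\bZ_{>0}.
\end{equation}
Here $L'$ ranges over the finitely many leaves in $\rho(M)\setminus L$, all of dimension less than $2g$.

By induction on dimension, \eqref{eq:rec} shows that for every leaf the polynomial $e$ is monic, of degree half the dimension. If $L$ is not closed in its stratum, the sum in \eqref{eq:rec} is non-empty. It is then a polynomial of degree less than $g$ with positive leading coefficient. So $e(L)$ has at least two terms.

On the other hand, $\mathrm{Gr}_F^0H^*_c(L)\cong H^*(R,\cO(-\partial))$ for any normal crossing compactification $(R,\partial)$. If $L$ is an anticanonical complement, Proposition \ref{pr:any} shows that $e(L)$ has only one term.
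\end{proof}

\begin{example}
Let $r=1$. The only rank-2 bundles that are not sums of stable ones are the non-split self-extensions $\cE$ of line bundles $\cN$, where here $\cN^{\otimes2}\cong\cL$. Since $\deg\cN\ge2$, the bundle $\cN\oplus\cN$ has a nowhere vanishing section. So $L(\cN\oplus\cN)$ is non-empty, and it lies in $\rho(M)$. These $L(\cE)$ are therefore exactly the leaves with no smooth anticanonical compactification.
\end{example}

\section{Affine leaves in rank two}\label{se:affine}

We return to the bundles \eqref{eq:split}, and put
\[
\cM:=\cN'\otimes\cN^{-1},\quad k:=d'-d,\quad V:=H^0(\cN),\quad W:=H^0(\cM),\quad V':=H^0(\cN').
\]
Multiplication of sections defines a rank-$d$ bundle $\cQ$ on $\bP V$:
\begin{equation}\label{eq:Q}
0\to W\otimes\cO(-1)\to V'\otimes\cO\to\cQ\to0.
\end{equation}
We use the following facts from \cite[\S\S2, 4]{ch}.
\begin{itemize}
\item The completion $\tL=\tL(\cE)$ is the bundle $\bP\cQ$ of lines in $\cQ$. Its points are represented by pairs $(s,s')\in V\times V'$ with $s\neq0$ and $s'\notin sW$.
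\item The boundary $\tY=\tL\setminus L$ is the locus where $s$ and $s'$ have a common zero. Its class is $-K_{\tL}=d\zeta+d'h$, where $\zeta=c_1(\cO_{\bP\cQ}(1))$ and $h$ is the hyperplane class of $\bP V$.
\item The normalization of $\tY$ is the smooth scheme $Y'\subset\tL\times E$ of common zeros. It is smooth over $E$, and its fiber over $p$ is $\tL(\cE(-p))$.
\end{itemize}

The first lemma allows induction on $d$.

\begin{lemma}\label{le:descent}
If $d\ge3$ and $L(\cE)$ is affine, then so is $L(\cE(-p))$ for every $p\in E$.
\end{lemma}
\begin{proof}
Let $\fM^\circ\subset\fM$ be the open image of the smooth morphism $\bP\to\fM$ of Lemma \ref{le:start}. The inclusion $L(\cE)\to\bP$ is an affine morphism. By descent, so is the inclusion into $\fM^\circ$ of the residual gerbe of $\cE$.

The bundle $\cO(p)\oplus\cL(-p)$ has a nowhere vanishing section, so it belongs to $\fM^\circ$. Consider the family of middle terms over the vector space $\Ext^1(\cL(-p),\cO(p))$. The preimage of $\fM^\circ$ is open, is invariant under scaling and contains the origin, so it is the whole space. Hence the locus where the middle term is $\cE$ is affine. Twisting by $\cO(-p)$ identifies that locus with the punctured cone over $L(\cE(-p))$. Its quotient by the free scaling action is again affine.
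\end{proof}

Next take $d=3$ and $k=2l+1$ with $l\ge1$. Write $\sigma$ for the sum in $E$ of a divisor class, and $e_p$ for a non-zero section of $\cO(p)$. For $p\in E$, define $q\in E$ by
\[
\cN'(-p-q)\cong\cN(-p)^{\otimes(l+1)},\quad\text{that is,}\quad q=lp+c,\quad c:=\sigma(\cN')-(l+1)\sigma(\cN).
\]
As $(a,b)$ ranges over the bases of $H^0(\cN(-p))$, the point
\begin{equation}\label{eq:Cp}
(s,s')=(e_pa,\ e_pe_qb^{l+1})\in\tY
\end{equation}
depends only on the line through $a$. It traces a smooth rational curve $C_p$, mapping isomorphically onto the line in $\bP V$ of sections vanishing at $p$. The class of $b$ modulo $a$ spans a line bundle of degree 1, so the tautological subbundle has degree $l+1$ on $C_p$. Therefore
\begin{equation}\label{eq:deg}
\tY\cdot C_p=-3(l+1)+(2l+4)=1-l.
\end{equation}

\begin{lemma}\label{le:odd}
If $d=3$ and $k\ge5$ is odd, then $L$ is not affine.
\end{lemma}
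\begin{proof}
We find a valuation centered in $\tY$ that is non-negative on $\cO(L)$. Here $l\ge2$.

\medskip\noindent{\bf A nodal curve.}
Choose $p$ so that $q-p=(l-1)p+c$ is a non-zero $(l+1)$-torsion point. Then $q\ne p$ and $p=lq+c$, so the roles of $p$ and $q$ are symmetric. There are $(l-1)^2((l+1)^2-1)$ choices, and any two differ by $(l^2-1)$-torsion.

We also want the point $p'':=\sigma(\cN)-p-q$ to differ from $p$ and $q$. The equation $p''=p$ fixes $(l+2)p$, and $\gcd(l+2,l^2-1)=\gcd(l+2,3)$. By symmetry, at most $2\gcd(l+2,3)^2$ choices are excluded. That is at most 2 out of 8 for $l=2$, and at most 18 out of at least 60 for $l\ge3$. So a suitable $p$ exists.

The curves $C_p$ and $C_q$ lie over distinct lines, which meet at the divisor $p+q+p''$. Above that divisor, both pass through the unique point where $s'$ vanishes at $p$ and $q$. So $C:=C_p\cup C_q$ has one node. Let $\cI$ be its ideal sheaf.

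\medskip\noindent{\bf The conormal bundle.}
Lift $C_p$ to the fiber $\tL(\cE(-p))$ of $Y'$. Its anticanonical degree in that surface is $-2(l+1)+(2l+3)=1$, so its self-intersection is $-1$. Its conormal bundle in $Y'$ is thus an extension of $\cO(1)$ by $\cO$.

Along \eqref{eq:Cp} the scheme of common zeros is $p$ or $p+q$, hence reduced. So $Y'\to\tL$ is an immersion near $C_p$. By \eqref{eq:deg}, the conormal bundle of $C_p$ in $\tL$ has degree $l+1$. The conormal line bundle of the immersed branch $Y'$ therefore restricts to $\cO(l)$.

That branch is transverse to $C_q$ at the node. Indeed, its local equation is $s'(p')=0$, where $p'$ is the zero of $s$ near $p$. On $C_q$ the point $p'$ is a local coordinate, and $s'(p')$ is a unit times $e_p(p')$.

Now $\cI/\cI^2|_{C_p}$ consists of the conormal vectors to $C_p$ that annihilate the tangent to $C_q$ at the node. By transversality, it has a filtration with quotients
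\[
\cO(l-1),\quad\cO,\quad\cO(1).
\]
All three have degree at most $l-1$. The same holds on $C_q$.

\medskip\noindent{\bf The valuation.}
Let $0\ne F\in H^0(\cO(m\tY))$, and let $j$ be maximal with $F\in H^0(\cI^j(m\tY))$. Since $C$ is a reduced local complete intersection, $F$ gives a section of $S^j(\cI/\cI^2)(m\tY)$ that is non-zero on at least one component. There the bundle is filtered by line bundles of degree at most $(j-m)(l-1)$. Hence $j\ge m$.

The equation $y$ of $\tY$ vanishes to order exactly 1 along $C_p$. Every regular function on $L$ has the form $F/y^m$, and so has non-negative order along $C_p$. If $L$ were affine, this valuation would have a center in $L$. But its unique center on $\tL$ is $C_p\subset\tY$.
\end{proof}

\begin{lemma}\label{le:33}
If $d=k=3$, then $L$ is affine if and only if $\cM^{\otimes2}\not\cong\cN^{\otimes2}$.
\end{lemma}
\begin{proof}
{\bf The case $\cM^{\otimes2}\not\cong\cN^{\otimes2}$.}
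Let $K$ be the kernel of the evaluation $V\otimes\cO\to\cN$. It is stable of rank 2 and degree $-3$: a quotient line bundle of $K^*$ is globally generated and non-trivial, so has degree at least 2.

By \eqref{eq:Q}, $H^1(\cQ^*(1))$ is dual to the kernel of $W\otimes S^2V\to V'\otimes V$, which is $H^0(\cM\otimes S^2K)$. A non-zero element would give a non-zero map $K^*\to K\otimes\cM$ between stable bundles of equal slope, hence an isomorphism. Taking determinants would give $\cN^{\otimes2}\cong\cM^{\otimes2}$. So $H^1(\cQ^*(1))=0$. Also $H^2(\cQ^*)=0$ by \eqref{eq:Q}.

Thus $\cQ^*(2)$ is $0$-regular. It is therefore globally generated, with a presentation by linear forms. So $\zeta+2h$ defines a morphism $\varphi$ on $\tL$ whose fibers project isomorphically onto linear subspaces of $\bP V$. Since $\tY\sim3(\zeta+2h)$, each fiber lies either in $\tY$ or in $L$. Moreover $\tY$ is the pullback of an ample divisor on the Stein factorization of $\varphi$, so $L$ is proper over an affine variety. It suffices to show that the fibers in $L$ are points.

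A fiber of positive dimension contains a line. That line corresponds to a subbundle $\cO(2)\subset\cQ|_{\bP\Lambda}$ for some pencil $\Lambda\subset V$. If $\Lambda$ has no base point, the kernel of $\Lambda\otimes W\to V'$ is $H^0(\cM\otimes\cN^{-1})=0$. Then $\cQ|_{\bP\Lambda}\cong\cO(1)^{\oplus3}$, which has no such subbundle. If $\Lambda$ has a base point $p$, evaluation at $p$ is a map $\cQ|_{\bP\Lambda}\to\cO$. It annihilates $\cO(2)$, so the line lies in $\tY$. Hence $L$ is affine.

\medskip
In the two remaining cases we exhibit a complete curve in $L$.

\medskip\noindent{\bf The case $\cM\cong\cN$.}
As $(a,b)$ ranges over the bases of a base-point-free pencil in $V$, the points $(a,b^2)$ trace a copy of $\bP^1$ in $L$.

\medskip\noindent{\bf The case where $\cM\otimes\cN^{-1}$ has order 2.}
Here $\cM\cong\tau^*\cN$ for a translation $\tau$ of order 2. The multiplication
\[
\beta:V\otimes V\to V',\qquad a\otimes b\mapsto a\cdot\tau^*b
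\]
is onto, by the pencil computation above. It intertwines the flip of the factors with an involution of $V'$ induced by a lift of $\tau$ to $\cN'$. The eigenspaces of that involution are the spaces of sections of two degree-3 line bundles on $E/\tau$. So $\beta$ is injective on $\bigwedge^2V$, and $\ker\beta\subset S^2V$.

The conics in $\bP V$ that annihilate $\ker\beta$ have no base point, since $\beta(a\otimes a)\ne0$ for $a\ne0$. By Bertini's theorem, one of them is given by a non-degenerate form $\kappa$. Identify $V$ with the traceless $2\times2$ matrices in such a way that $a^2=\kappa(a,a)\cdot1$. The map $a\otimes b\mapsto ba$ then kills $\ker\beta$, and descends to a surjection $\psi:V'\to M_2(\bC)$.

For $0\ne\lambda\in\bC^2$, the matrices in $V$ that kill $\lambda$ form a line $\bC s$. The space $\{s'\in V'\mid\psi(s')\lambda=0\}$ has dimension 4 and contains $sW$. This defines a non-constant morphism $\bP^1\to\tL$.

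Suppose that $[\lambda]$ maps into $\tY$. Then evaluation at some point of $E$ has the form $s'\mapsto\nu(\psi(s')\lambda)$ for a non-zero covector $\nu$. Composed with $\beta$, evaluation is a bilinear form of rank 1 on $V$, whereas $(a,b)\mapsto\nu(ba\lambda)$ has rank 2. So the curve lies in $L$.
\end{proof}

\begin{theorem}\label{th:affine}
For $d\ge3$, the leaf $L$ is affine if and only if $k=1$, or $d=k=3$ and $\cM^{\otimes2}\not\cong\cN^{\otimes2}$. The divisor $\tY$ is ample if and only if $k=1$.
\end{theorem}
\begin{proof}
If $k=1$, then $\cQ\cong T_{\bP V}(-1)\oplus\cO$, so $\cQ^*(1)$ is globally generated. Hence $\tY\sim d(\zeta+h)+h$ is ample and $L$ is affine. The case $d=k=3$ is Lemma \ref{le:33}, and there $\tY$ is not ample by \eqref{eq:deg}.

In all other cases, Lemma \ref{le:descent} reduces us to finding an effective divisor $B$, of degree at most $d-2$, such that $L(\cE(-B))$ is not affine.
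\begin{itemize}
\item For $k$ even, choose $B$ of degree $d-2\ge1$ with $\cN(-B)^{\otimes k/2}\cong\cM$. Then $\cN'(-B)$ is a power of the degree-2 bundle $\cN(-B)$, and \cite[Theorem B]{ch} applies.
\item For $k=3$ and $d\ge4$, choose $B$ of degree $d-3$ with $\cN(-B)\cong\cM$, and use Lemma \ref{le:33}.
\item For odd $k\ge5$, choose any $B$ of degree $d-3$, and use Lemma \ref{le:odd}.\qedhere
\end{itemize}
\end{proof}

\section{Remarks on the literature}\label{se:lit}

For the bundles \eqref{eq:split} two anticanonical compactifications were known. One is the variety $\tL(\cE)$ of \cite{ch}. The other is the desingularized determinantal variety of von Bothmer and Hulek \cite[\S8]{vbh}, as explained in \cite[\S4]{ch}. Proposition \ref{pr:any} shows that both are log canonical and carry the Poisson structure.

Theorem \ref{th:compl} also gives another reason why $\tY$ is anticanonical. The form $\omega^g$ has at most a simple pole along that irreducible divisor, and must have a pole because $\tL(\cE)$ is rational. Here $g=d-1$, so our boundary $Y$ is irreducible exactly when $\tY$ is normal.

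Improving a family of sheaves by elementary modifications is Langton's idea \cite{langton}. Bertram \cite{bertram} combined it with successive blowups of secant varieties, in order to resolve the map from a space of extensions to the moduli space of rank-2 bundles. Proposition \ref{pr:langton} follows his pattern. In higher rank, the two vanishings \eqref{eq:van} keep the family versal at every stage; the second is where the genus of $E$ is used. The use of socle filtrations in Definition \ref{def:hat} is modeled on the Springer resolutions of nilpotent orbit closures in type $A$.

For $r=1$ and $n$ odd, the Poisson structure on $\bP$ itself degenerates along a reduced anticanonical divisor, a secant hypersurface; see Pym \cite{pym}. For $n\ge5$ that divisor is singular and does not have normal crossings. Theorem \ref{th:compl}, applied to the open leaf, resolves it by smooth Poisson blowups. Finkelberg, Matviichuk and Polishchuk \cite{fmp} relate Feigin--Odesskii moduli spaces to elliptic zastava. Recent results in a similar spirit, for other moduli spaces, include Peng's anticanonical sections on moduli over Poisson surfaces \cite{peng} and Su's log Calabi--Yau compactifications of character varieties \cite{su}.

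Lemma \ref{le:33} has a counterpart for Sklyanin algebras. Nevins and Stafford \cite{ns} deform the Hilbert schemes of points of the plane, and De Naeghel and Van den Bergh \cite{dv} prove that the loci of reflexive ideals are affine when the translation has infinite order. The $2\times2$ matrices in our proof are modeled on the fat points that appear at torsion parameters \cite{artin}.

We have not determined which leaves are affine for $r\ge2$, nor which of the leaves \eqref{eq:split} with $d\ge3$ are quasi-affine.

\end{document}
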